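# Coarse-Graining Noise by Path Integrals to All Orders, and the Range of Validity of Averaged Stochastic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic differential equations with a periodic fast time scale and weak noise, observed once every $m$ periods over times of order $1/\epsilon$. For each $N$ we construct an explicit coarse-grained path integral that reproduces the joint law of all the observations with total variation error $O((\epsilon m)^{N/2})$. This makes the leading-order method of Schäfer and Moore rigorous and extends it to all orders. We then compute the asymptotic distance between this law and that of a slow stochastic differential equation. For nondegenerate noise, the averaged equation is valid at every period if and only if a certain cubic form vanishes. Otherwise the distance has exact order $1/m$, whatever higher-order terms are added to the equation. When noise reaches some variables only through the drift, the averaged equation requires $m\gg\epsilon^{-1/3}$ unless an explicit matrix vanishes. A corrected equation requires only $m\gg\epsilon^{-1/5}$, and the sign of a second matrix decides whether this can be improved. Both signs occur for dispersion-managed solitons.

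## 1. Introduction

Many systems in optics and mechanics repeat a fast motion while weak forces and weak noise slowly alter it. One would like to discard the fast motion and keep a stochastic description of the slow one. Schäfer and Moore [1] proposed doing this in the path integral. One integrates over the paths within each period, multiplies the resulting propagators, and reads the product as the weight of a slow path. They carried this out formally, at leading order, for one system from fiber optics, and found the same slow equation as from the Fokker–Planck equation. They left open the range of validity of the method and the conditions for this agreement. We settle both questions for a class of systems containing theirs.

To state the problem, consider the Stratonovich equation
$$\dot x=f_0(x,t)+\epsilon f_1(x,t)+\sqrt\epsilon\,g(x,t)\xi(t),\qquad x\in\mathbb R^n,$$
with white noise $\xi$ and coefficients of period one in $t$. Suppose that the flow $\Phi_t$ of $f_0$ satisfies $\Phi_1=\mathrm{id}$. The substitution $x=\Phi_t(y)$ removes $f_0$, and $y=x$ at integer times. We assume that the resulting Itô equation has the form
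$$dv=\epsilon\,b^v(y,t)\,dt+\sqrt\epsilon\,\sigma(y,t)\,dW,\qquad du=\epsilon\,b^u(y,t)\,dt,\qquad y(0)=y_0,\tag{1.1}$$
where $y=(v,u)\in\mathbb R^d\times\mathbb R^{d'}$. The variable $u$ is absent if $d'=0$. The example of [1] has $d=d'=1$.

A path integral assigns a probability to every set of sampled paths. We therefore measure its error by the total variation distance $\|P-P'\|=\sup_A|P(A)-P'(A)|$. A count of orders shows why this is delicate. A path contains about $1/\epsilon$ propagators, each with a centered relative correction of size $\sqrt\epsilon$. Together these change the weight of the path by a factor of order one. Terms that disappear from every limiting one-time distribution can thus survive in the path integral.

Weak convergence to the averaged equation goes back to Khasminskii [2]; see [3] for a recent treatment that includes uniformity in time. Vilmart [4] constructed multirevolution methods of weak order two for smooth observables. Formal Floquet–Magnus expansions of the Fokker–Planck operator are known to produce derivatives of order above two, which no Langevin equation generates [5, 6]. These works do not control the joint law of a growing number of samples in total variation.

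The closest results in that metric concern other approximations. Konakov, Mammen and Woerner [7] compare a scalar Markov chain with its diffusion limit at $K$ times, $m$ steps apart. They prove convergence when $K/m\to0$, and, with further conditions, when $K/m^2\to0$ for innovations without skewness. Their hypotheses require $m\gg\epsilon^{-5/6}$, where $\epsilon$ is the step. They also show that the first condition is sharp in a constant-coefficient example. Konakov, Kucher and Mammen [8] give upper bounds for chains and for diffusions with nearby coefficients, including degenerate ones. Clément [9] treats Lévy noise and notes that for Brownian noise the one-step error of the Euler scheme is too large to be summed. That multiscale data must be subsampled is familiar from parameter estimation [10].

We borrow two ideas. Expansions of a single propagator are due to Watanabe [11] and Yoshida [12], and were used in logarithmic form by Aït-Sahalia [13]. Multiplying expansions along a grid and applying a martingale limit theorem to the log-likelihood is the strategy of [7]. To our knowledge, the following results are new:

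- a coarse-grained path measure for (1.1) that is accurate to any order, down to a single period (Theorem 1);
- the asymptotic distance, with its constant, to the averaged equation and to its higher-order corrections (Theorem 2);
- the resulting conditions for validity, including the sharp scales $\epsilon^{-1/3}$ and $\epsilon^{-1/5}$ (Corollary 3).

Section 2 develops the method and proves these results. Section 3 applies them to optical fibers, and Section 4 relates them to the Fokker–Planck expansion. Section 5 concludes. The appendices derive the expansion of one propagator.

## 2. Path integral kernels to all orders

A bar denotes the average over one period. Put
$$a=\sigma\sigma^T,\qquad B=\partial_vb^u,\qquad Q(y,t)=\int_t^1B(y,t')\,dt'-\tfrac12\bar B(y)\quad(0\le t\le1),$$
and define the following matrix functions of $y$:
$$\Sigma=\bar B\bar a\bar B^T,\qquad F=\overline{Qa},\qquad G=\overline{QaQ^T}-\tfrac1{12}\Sigma,\qquad J=G-F\bar a^{-1}F^T.\tag{2.1}$$
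With $H_t(y,p)=\frac12p\cdot a(y,t)p$, define the cubic form
$$\theta(y,p)=\frac12\iint_{0<t'<t<1}\big(\partial_pH_{t'}\cdot\partial_vH_t-\partial_pH_t\cdot\partial_vH_{t'}\big)\,dt'\,dt=\theta^{ijk}p_ip_jp_k,\tag{2.2}$$
with $\theta^{ijk}$ symmetric and repeated indices summed.

A *slow model* is an autonomous equation in the slow time $s=\epsilon t$,
$$dX=\sum_{j\ge0}\epsilon^jb_j(X)\,ds+\sum_{j\ge0}\epsilon^j\sigma_j(X)\,dW,\qquad X_0=y_0,\tag{2.3}$$
where
$$b_0=\bar b,\qquad \sigma_0^v(\sigma_0^v)^T=\bar a,\qquad \sigma_0^u=0.$$
The sums are finite, $W$ has any finite dimension, and the coefficients are bounded with all their derivatives. Keeping only $j=0$ gives the *averaged equation*, whose solution we call $\bar X$.

Fix an open set $\mathcal O\ni y_0$, possibly $\mathbb R^n$. We assume the following for some $c>0$.

- **(H1)** The coefficients $b,\sigma$ are measurable and 1-periodic in $t$, and bounded with all their $y$-derivatives. Also $\bar a\ge c$.
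- **(H2)** If $d'>0$, then $\Sigma\ge c$ and $J+\Sigma/12\ge c$ on $\mathcal O$.
- **(H3)** The exit time $\tau$ of $\bar X$ from $\mathcal O$ almost surely equals its exit time from the closure of $\mathcal O$.

If $a(y,t)\ge c$ pointwise, the first condition in (H2) implies the second, with a smaller constant. Indeed, $J+\Sigma/12$ is the average of $(Q-F\bar a^{-1})a(Q-F\bar a^{-1})^T$, and $Q$ is Lipschitz in $t$ with $Q(y,0)-Q(y,1)=\bar B$. Hypothesis (H3) is trivial for $\mathbb R^n$. Among concentric balls it holds for all but countably many radii, because $\mathbb Ee^{-\tau}$ is monotone in the radius.

We group the periods into blocks of $m$ and set
$$\eta=\sqrt{\epsilon m}\le1,\qquad K=\lfloor T/\eta^2\rfloor.$$
Let $P$ be the law of the chain $Y_k=y(km)$, $0\le k\le K$, frozen at its first sample outside $\mathcal O$. Let $K_*\le K$ be the number of steps taken before freezing. Define $P'$ in the same way from the samples $X_{k\eta^2}$ of a slow model. Primes on measures, kernels and matrices will refer to the slow model.

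We write $O_*(\delta)$ for a function of $z$ bounded by a constant times $\delta(1+|z|)^l$ for some $l$. We write $o_*(1)$ for $O_*(\delta)$ with $\delta\to0$. These constants, and those implied by $\lesssim$, do not depend on $y\in\mathcal O$, $m$ or $\epsilon$.

**The propagator of one block.** Let $S_\eta$ multiply $v$ by $\eta$ and $u$ by $\eta^3$. Define the normalized increments
$$z_k=S_\eta^{-1}\big(Y_{k+1}-Y_k-\eta^2\bar b(Y_k)\big).$$
For a block starting at $y$, write the state at time $mr$, $0\le r\le1$, as
$$y_r=y+\eta^2\omega_r+S_\eta Z_r,\qquad \omega_r=\int_0^rb(y,mr')\,dr'.$$
Then $Z_0=0$, the normalized increment is $Z_1$, and
$$dZ=\eta^2S_\eta^{-1}\big[b(y_r,mr)-b(y,mr)\big]dr+\binom{\sigma(y_r,mr)}{0}dW.\tag{2.4}$$
For a slow model we take $\omega_r=r\bar b(y)$ and obtain
$$dZ=\eta^2S_\eta^{-1}\Big[\sum_j(\eta^2/m)^jb_j(y_r)-\bar b(y)\Big]dr+\eta S_\eta^{-1}\sum_j(\eta^2/m)^j\sigma_j(y_r)\,dW.\tag{2.5}$$
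We treat $\eta$ and $m$ as independent parameters. By Taylor's formula, both equations extend smoothly to $\eta=0$. There they are linear, and $Z_1$ is a centered Gaussian with covariance $\mathsf C$ or $\mathsf C'$, respectively.

At $\eta=0$, equation (2.4) reads $dZ^v=\sigma\,dW$, $dZ^u=BZ^v\,dr$. Hence $Z^u_1-\frac12\bar BZ^v_1$ is a Wiener integral. At $mr=j-1+t$, with $1\le j\le m$ and $0\le t<1$, its integrand is
$$m^{-1}\big(Q(y,t)+c_j\bar B\big)\sigma(y,t),\qquad c_j=\tfrac{m+1}2-j.$$
We have $\sum c_j=0$ and $\sum c_j^2=(m^3-m)/12$. For (2.5) the corresponding integrand is $(\frac12-r)\bar B\sigma_0^v+\sigma_1^u/m$. In the coordinates $(z^v,\,z^u-\frac12\bar Bz^v)$, the covariances are therefore exactly
$$\mathsf C=\begin{pmatrix}\bar a&F^T/m\\F/m&\frac1{12}\Sigma+G/m^2\end{pmatrix},\qquad \mathsf C'=\begin{pmatrix}\bar a&F'^T/m\\F'/m&\frac1{12}\Sigma+G'/m^2\end{pmatrix},\tag{2.6}$$
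where $F'=\sigma_1^u(\sigma_0^v)^T$ and $G'=\sigma_1^u(\sigma_1^u)^T$. Since $(\sigma_0^v)^T\bar a^{-1}\sigma_0^v$ is an orthogonal projection,
$$G'\ge F'\bar a^{-1}F'^T.\tag{2.7}$$
The Schur complement of $\bar a$ in $\mathsf C$ is $\Sigma/12+J/m^2$, and in $\mathsf C'$ it is at least $\Sigma/12$. By (H2), both covariances are uniformly positive definite. If $d'=0$, both equal $\bar a$. We write $\gamma_{\mathsf C}$ for the centered Gaussian density and $\|\cdot\|_1$ for the total mass of the absolute value of a signed measure.

**Lemma 1.** *There are polynomials $q_0=1,q_1,q_2,\dots$ in $z$, given by (A.2), with coefficients bounded uniformly in $y\in\mathcal O$ and $m$, such that for every $N$*
$$\Big\|\mathrm{Law}(Z_1)-\gamma_{\mathsf C}\sum_{j\le N}\eta^jq_j\Big\|_1\lesssim\eta^{N+1}.$$
*The same holds for a slow model, with $\mathsf C'$ and polynomials $q_j'$, and $q_j-q_j'=O_*(1/m)$. If $d'=0$, then*
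$$q_1-q_1'=m^{-1}\,\gamma_{\bar a}^{-1}\,\theta(y,-\partial_z)\gamma_{\bar a}.$$

The proof is in Appendices A and B.

**The coarse-grained path integral.** Define polynomials $\ell_j$ by the formal identity $\sum_{j\ge1}\eta^j\ell_j=\log\sum_{j\ge0}\eta^jq_j$. Thus $\ell_1=q_1$ and $\ell_2=q_2-\frac12q_1^2$. Let $\operatorname{cut}(x)=\max(-1,\min(1,x))$. The action of one block is
$$L_N(y,z)=-\log\gamma_{\mathsf C}(z)-\operatorname{cut}\Big(\sum_{j=1}^N\eta^j\ell_j(y,z)\Big)+\log\mathcal N(y),\tag{2.8}$$
where $\mathcal N$ makes $\pi_N=e^{-L_N}$ a probability density in $z$. The cutoff acts only in the far tails and gives $\pi_N\le e^2\gamma_{\mathsf C}$. The coarse-grained path integral is the probability measure
$$d\Pi_N=\exp\Big(-\sum_{k<K_*}L_N(Y_k,z_k)\Big)\prod_{k<K_*}dz_k.$$
Define $\pi_N'$ and $\Pi_N'$ likewise for a slow model.

**Theorem 1.** *Assume (H1) and (H2). For every $N$ there is $c_N$ such that, for all $T>0$ and $\epsilon m\le1$,*
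$$\|P-\Pi_N\|\le c_N\sqrt T\,(\epsilon m)^{N/2}.$$
*The same bound holds for $\|P'-\Pi'_N\|$.*

With $m=1$, the state after every period is reproduced jointly to order $\epsilon^{N/2}$. With $m\approx\epsilon^{\delta-1}$ for small $\delta>0$, only $O(\epsilon^{-\delta})$ blocks are needed, and the error can still be made smaller than any given power of $\epsilon$.

*Proof.* For all real $x$,
$$e^{\operatorname{cut}(x)}=\sum_{j\le N}x^j/j!+O(|x|^{N+1}).$$
With $x=\sum_{j=1}^N\eta^j\ell_j$, the right side is $\sum_{j\le N}\eta^jq_j+O_*(\eta^{N+1})$. Lemma 1 then gives
$$\log\mathcal N=O(\eta^{N+1}),\qquad\|\mathrm{Law}(Z_1)-\pi_N\|_1\lesssim\eta^{N+1}.\tag{2.9}$$

Next let $\pi,\tilde\pi$ be any two kernels of the form (2.8), and suppose that $\lambda=\log(\pi/\tilde\pi)=O_*(\delta)$. The sum of their two relative entropies is
$$\int(\pi-\tilde\pi)\lambda\le\int\max(\pi,\tilde\pi)\lambda^2\lesssim\delta^2.$$
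By the chain rule for relative entropy and Pinsker's inequality, their path measures satisfy
$$\|\Pi-\tilde\Pi\|\lesssim\sqrt K\,\delta.\tag{2.10}$$

Since the cutoff is 1-Lipschitz, (2.10) gives $\|\Pi_N-\Pi_{2N+1}\|\lesssim\sqrt K\eta^{N+1}$. Replacing one kernel at a time and using (2.9) gives $\|P-\Pi_{2N+1}\|\lesssim K\eta^{2N+2}$. The distance is at most one, so $\|P-\Pi_N\|\lesssim\sqrt K\eta^{N+1}\le\sqrt T\eta^N$. The argument for $P'$ is identical. ∎

**Return to a slow equation.** We now ask whether the path integral can be converted back into a stochastic differential equation. Put $\delta F=F-F'$ and $\delta G=G-G'$, both taken as zero if $d'=0$.

**Theorem 2.** *Assume (H1)–(H3). Fix $T>0$, $0<\alpha<1$ and a slow model. Let $\epsilon\to0$ with $1\le m=m(\epsilon)\le\epsilon^{-\alpha}$, and put $\Delta=\|P-P'\|$.*

*(i) We have*
$$\Delta\lesssim\sqrt T\left(\frac1m+\frac{\sup_{\mathcal O}|\delta F|}{\sqrt{\epsilon m^3}}+\frac{\sup_{\mathcal O}|\delta G|}{\sqrt{\epsilon m^5}}\right).$$

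*(ii) In each case of the table below, if $\rho$ stays bounded, then*
$$\Delta=\mathbb E\operatorname{erf}\big(\rho\sqrt{V/8}\,\big)+o(\rho),\qquad V=\int_0^{T\wedge\tau}I(\bar X_s)\,ds.$$

| Case | $\rho$ | $I$ |
|---|---|---|
| (a) $d'=0$ | $1/m$ | $6\,\theta^{ijk}\theta^{i'j'k'}(\bar a^{-1})_{ii'}(\bar a^{-1})_{jj'}(\bar a^{-1})_{kk'}$ |
| (b) $d'>0$ | $(\epsilon m^3)^{-1/2}$ | $12\operatorname{tr}(\Sigma^{-1}\delta F\,\bar a^{-1}\delta F^T)$ |
| (c) $d'>0$, $\delta F=0$ on $\mathcal O$, $\epsilon m^3\to0$ | $(\epsilon m^5)^{-1/2}$ | $72\operatorname{tr}\big((\Sigma^{-1}\delta G)^2\big)$ |

*(iii) If $d'>0$, then $\Delta\to1$ in either of the following situations:*

- *$\epsilon m^3\to0$ and $\int_0^{T\wedge\tau}|\delta F|^2(\bar X_s)\,ds>0$ almost surely;*
- *$\epsilon m^5\to0$ and $\int_0^{T\wedge\tau}(|\delta F|^2+|\delta G|^2)(\bar X_s)\,ds>0$ almost surely.*

*Proof. Step 1: the likelihood ratio.* Since $\eta^2\le\epsilon^{1-\alpha}$, we can fix $N\ge3$ with $\eta^N\le\epsilon=\eta^2/m$. We drop the index $N$. Theorem 1 gives $\Delta=\|\Pi-\Pi'\|+O(\sqrt T\epsilon)$. In all three cases $\rho\ge1/m$ eventually, so this error is $o(\rho)$.

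Let $\lambda=\log(\pi/\pi')$. Lemma 1 and (2.9) give
$$\lambda=\log\frac{\gamma_{\mathsf C}}{\gamma_{\mathsf C'}}+\eta(q_1-q_1')+O_*(\eta^2/m).\tag{2.11}$$
Here we removed the cutoff using
$$|\operatorname{cut}(x)-\operatorname{cut}(x')-(x-x')|\le|x-x'|(|x|+|x'|).$$
By (2.6), $\lambda=O_*(|\delta F|/m+|\delta G|/m^2+\eta/m)$. Now (2.10) proves (i).

*Step 2: the slow path under $\Pi'$.* We use the following form of [14, Theorem 11.2.3]. Suppose that the one-step means and second moments of a Markov chain, divided by the time step, converge uniformly to the continuous coefficients of a well-posed martingale problem. Suppose also that the fourth moments, divided by the step, tend uniformly to zero. Then the interpolated chain converges in law to the diffusion.

Instead of freezing the chain, continue it outside $\mathcal O$ by Euler steps of the averaged equation. The $v$-drift in (2.5) is $O_*(\eta^2)$, so $\mathbb EZ_1^v=O(\eta^2)$. By (2.9), the bounded second moments and the Cauchy–Schwarz inequality, the mean under $\pi'$ differs from this by $O(\eta^{(N+1)/2})=O(\eta^2)$. Hence the increments of $Y$ have mean $\eta^2(\bar b+o(1))$, second moment $\eta^2(\bar a\oplus0+o(1))$, and fourth moment $O(\eta^4)$. The chain therefore converges to $\bar X$.

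If paths converge locally uniformly to a path that leaves $\mathcal O$ and its closure at the same time, their grid exit times converge too. By (H3), $\eta^2K_*$ converges in law to $T\wedge\tau$, jointly with the path. For bounded continuous $f$, it follows that
$$\eta^2\sum_{k<K_*}f(Y_k)\Rightarrow\int_0^{T\wedge\tau}f(\bar X_s)\,ds.\tag{2.12}$$

*Step 3: proof of (ii).* Let $\mathsf C_\infty$ be the common limit of the matrices (2.6) as $m\to\infty$. We claim that
$$\lambda=\eta\rho\,\big(\psi(y,z)+o_*(1)\big),\tag{2.13}$$
where $\psi$ is orthogonal to $1$ and $z$ in $L^2(\gamma_{\mathsf C_\infty})$ and has squared norm $I(y)$.

In case (a), take $\psi=\gamma_{\bar a}^{-1}\theta(y,-\partial_z)\gamma_{\bar a}$. This is a Hermite polynomial of degree three with the stated norm. Equation (2.11) and Lemma 1 give (2.13).

In cases (b) and (c), boundedness of $\rho$ forces $m\to\infty$. We have $\eta\rho=m^{-1}$ and $\eta\rho=m^{-2}$, respectively, and in both cases $\eta/m=o(\eta\rho)$. By (2.6), $\mathsf C-\mathsf C'=\eta\rho(\mathsf E+o(1))$, where
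$$\mathsf E=\begin{pmatrix}0&\delta F^T\\\delta F&0\end{pmatrix}\ \text{in (b)},\qquad\mathsf E=\begin{pmatrix}0&0\\0&\delta G\end{pmatrix}\ \text{in (c)}.$$
Differentiating $\log\gamma_{\mathsf C}$ in $\mathsf C$ gives (2.13) with
$$\psi=\tfrac12\big(z\cdot\mathsf C_\infty^{-1}\mathsf E\,\mathsf C_\infty^{-1}z-\operatorname{tr}\mathsf C_\infty^{-1}\mathsf E\big).$$
Its squared norm is $\frac12\operatorname{tr}((\mathsf C_\infty^{-1}\mathsf E)^2)=I$. This proves the claim.

We have $\int\pi'e^\lambda=1$ and $|e^\lambda-1-\lambda-\lambda^2/2|\le|\lambda|^3\max(1,e^\lambda)$. Therefore
$$\int\pi'\lambda=-\tfrac12\int\pi'\lambda^2+O(\eta^3\rho^3)=-\tfrac12\eta^2\rho^2\big(I+o(1)\big).$$
Let $M_k$ be the $\Pi'$-martingale starting at zero with increments $\rho^{-1}(\lambda-\int\pi'\lambda)$. The log-likelihood $\Lambda=\log(d\Pi/d\Pi')$ satisfies
$$\frac\Lambda\rho=M_{K_*}-\frac\rho2\,\eta^2\sum_{k<K_*}I(Y_k)+o(1),$$
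with a deterministic bound on the error. In particular, $\Lambda/\rho$ is bounded in $L^2$.

Apply Step 2 to the pair $(Y,M)$. To do so, extend the bounded Lipschitz function $I$ from $\mathcal O$ to a bounded continuous nonnegative function on $\mathbb R^n$. Outside $\mathcal O$, give $M$ independent Gaussian increments of variance $\eta^2I$. Inside, the increments of $M$ have variance $\eta^2(I+o(1))$ and fourth moment $O(\eta^4)$. Their covariance with those of $Y$ is $o(\eta^2)$, because $\psi$ is orthogonal to $z$. So $M$ converges jointly with $Y$ to $\int\sqrt{I(\bar X)}\,d\tilde W$, where $\tilde W$ is independent of $\bar X$.

Along any subsequence with $\rho\to\rho_*$, we obtain
$$\Lambda/\rho\Rightarrow\sqrt V\zeta-\rho_*V/2,$$
with $\zeta$ standard normal and independent of $V$. Now $\|\Pi-\Pi'\|=\mathbb E_{\Pi'}(1-e^\Lambda)^+$, and $(1-e^\Lambda)^+/\rho\le|\Lambda|/\rho$ is uniformly integrable.

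If $\rho_*>0$, the claim follows from the Gaussian identity
$$\mathbb E\big(1-e^{\sqrt x\zeta-x/2}\big)^+=\operatorname{erf}\sqrt{x/8}.$$
If $\rho_*=0$, both $\Delta/\rho$ and $\rho^{-1}\mathbb E\operatorname{erf}(\rho\sqrt{V/8})$ tend to $\mathbb E\sqrt{V/(2\pi)}$.

*Step 4: proof of (iii).* Let $A(y)=\int\sqrt{\pi\pi'}\,dz$, so that $1-A\ge\frac18\|\pi-\pi'\|_1^2$. By Lemma 1 and (2.9), $\pi-\pi'$ differs from $\gamma_{\mathsf C}-\gamma_{\mathsf C'}$ by $O(\eta/m)$ in $L^1$. Testing against $\cos(p\cdot z)$ for unit vectors $p$ shows that $\|\gamma_{\mathsf C}-\gamma_{\mathsf C'}\|_1\gtrsim|\mathsf C-\mathsf C'|$. Hence, for some $c'>0$,
$$\sum_{k<K_*}\big(1-A(Y_k)\big)\ge c'\eta^2\sum_{k<K_*}\left(\frac{|\delta F(Y_k)|^2}{\epsilon m^3}+\frac{|\delta G(Y_k)|^2}{\epsilon m^5}\right)-O(1).$$
By (2.12), this tends to infinity in $\Pi'$-probability. The nonnegative variable $e^{\Lambda/2}/\prod_{k<K_*}A(Y_k)$ has mean one under $\Pi'$. Thus $e^\Lambda\to0$ in probability, and $\|\Pi-\Pi'\|\to1$. ∎

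For $d'>0$, formula (2.6) shows how to improve the averaged equation. Take
$$dv=\bar b^v\,ds+\bar a^{1/2}dW_1,\qquad du=\bar b^u\,ds+\epsilon F\bar a^{-1/2}dW_1+\epsilon\nu\,dW_2,\tag{2.14}$$
with independent $W_1,W_2$ and a matrix $\nu(y)$ bounded with all its derivatives. This model has $\delta F=0$ and $\delta G=J-\nu\nu^T$.

**Corollary 3.** *Under the hypotheses of Theorem 2, the following hold.*

1. *Let $d'=0$ and let $\mathcal O$ be connected. If $\theta\equiv0$ on $\mathcal O$, then $\Delta\to0$ even for $m=1$. Otherwise $\Delta$ has exact order $1/m$ for every slow model.*
2. *Let $d'>0$ and $\int_0^{T\wedge\tau}|F(\bar X_s)|^2ds>0$ almost surely. For the averaged equation, $\Delta\to0$ if and only if $\epsilon m^3\to\infty$, and $\Delta\to1$ if and only if $\epsilon m^3\to0$.*
3. *For (2.14), $\Delta\to0$ whenever $\epsilon m^5\to\infty$. If $\nu\nu^T=J$ on $\mathcal O$, then $\Delta=O(1/m)$.*
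4. *If $J(y_0)$ has a negative eigenvalue and $\epsilon m^5\to0$, then $\Delta\to1$ for every slow model.*

*Proof.* In part 1, if $\theta\not\equiv0$, the elliptic diffusion $\bar X$ reaches $\{\theta\ne0\}$ before $T\wedge\tau$ with positive probability. Thus $V$ vanishes almost surely only if $\theta\equiv0$, and case (a) applies. Part 2 follows from (i), (ii)(b) and (iii) by passing to subsequences along which $\epsilon m^3$ converges in $[0,\infty]$. Part 3 follows from (i).

For part 4, suppose that $\delta F(y_0)=0$. Then (2.7) gives $\delta G(y_0)\le J(y_0)$, so $\delta G(y_0)\ne0$. Hence $|\delta F|^2+|\delta G|^2>0$ near $y_0$ for every slow model, and (iii) applies. ∎

## 3. Dispersion-managed solitons with random dispersion

The width and chirp of a pulse in a dispersion-managed fiber are described in [1] by
$$d\Omega=-\frac{2\epsilon C_2\Omega^{3/2}\beta}{(C_1+\beta^2)^{3/2}}\,dt,$$
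$$d\beta=\Big(d_0(t)\Omega+\epsilon d_{\rm av}\Omega-\frac{\epsilon C_2\Omega^{1/2}}{(C_1+\beta^2)^{1/2}}\Big)dt+\sqrt{\epsilon D}\,\Omega\,dW.$$
Here $t$ is the distance along the fiber and $C_1,C_2,D>0$. The map $d_0$ equals $-\hat d<0$ on $[\frac14,\frac34)$ and $\hat d$ on the rest of the period.

Put $R(t)=\int_0^td_0$, $u=\Omega$ and $v=\beta-R(t)\Omega$. This gives (1.1) with $a=Du^2$, and the averaged equation is the slow system of [1]. Introduce
$$\phi(x)=\frac x{(1+x^2)^{3/2}},\qquad w=\frac v{\sqrt{C_1}},\qquad\mu=\frac{\hat du}{4\sqrt{C_1}},\qquad\kappa=\frac{2C_2\sqrt u}{\hat dC_1}.$$
The number $\mu$ measures the strength of the map.

During one period, $x=R(t)u/\sqrt{C_1}$ runs through $0\to\mu\to-\mu\to0$ at constant speed, and $B\,dt=-\kappa\phi'(w+x)|dx|$. Each $x\in(-\mu,\mu)\setminus\{0\}$ is visited twice. The two values of $t-\frac12$ sum to $-\frac12$ for $x>0$ and to $\frac12$ for $x<0$. Since $F=a\int_0^1(t-\frac12)B\,dt$, we find
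$$\bar B=-2\kappa\big[\phi(w+\mu)-\phi(w-\mu)\big],\qquad F=\frac{a\kappa}2\big[\phi(w+\mu)-2\phi(w)+\phi(w-\mu)\big].\tag{3.1}$$

In the wedge $\{u>0,\ |w|<\mu\}$ we have $\phi(w+\mu)>0>\phi(w-\mu)$, so $\bar B\ne0$. The wedge contains the unchirped initial data $v=0$ used in [1]. Let $\mathcal O$ be a disc around $y_0$ that satisfies (H3) and has its closure in the wedge. Then (H2) holds.

To obtain (H1), modify the coefficients outside a neighborhood of the disc. By the Burkholder–Davis–Gundy inequality, a block starting in $\mathcal O$ leaves that neighborhood with probability $O(\eta^p)$ for every $p$. The modification changes $P$ and $P'$ by $O(K\eta^p)$, which is absorbed in all the estimates above.

Theorem 1 now gives the law of the Poincaré sequence of the pulse, up to its exit from $\mathcal O$, to any order. For $m=1$, the Gaussian part of the action is
$$\frac{(z^v)^2}{2a}+\frac{\big(z^u-(\frac12\bar B+F/a)z^v\big)^2}{2(J+a\bar B^2/12)}.$$
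The first term is the averaged action of [1] over one period. The second replaces their delta-function constraint on $\Omega$ and describes fluctuations of size $\epsilon^{3/2}$. The next term, $\ell_1$, already brings the total variation error down to $O(\sqrt\epsilon)$.

**Proposition 4.** *For the slow system of [1], $\Delta\to0$ if and only if $\epsilon m^3\to\infty$. If $\epsilon m^3\to0$, and in particular if $m=1$, then $\Delta\to1$. When $\epsilon m^3$ is bounded away from zero, Theorem 2(ii)(b) holds with*
$$I=\frac34\left(\frac{\phi(w+\mu)-2\phi(w)+\phi(w-\mu)}{\phi(w+\mu)-\phi(w-\mu)}\right)^2.$$
*For the corrected system (2.14), with $F$ from (3.1), $\Delta\to0$ whenever $\epsilon m^5\to\infty$. Suppose moreover that the initial pulse has $v=0$ and $\mu=\mu_0$.*

- *If $\mu_0\le1/\sqrt2$, the exponent is optimal: every slow model has $\Delta\to1$ when $\epsilon m^5\to0$.*
- *If $\mu_0\ge3$ and the disc is small enough, (2.14) with $\nu=\sqrt J$ has $\Delta=O(1/m)$.*

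*Proof.* The formula for $I=12F^2/(a^2\bar B^2)$ follows from (3.1).

We check the hypothesis of Corollary 3(2). Suppose that $F(\bar X_s)$ vanishes on $[0,T\wedge\tau]$ with positive probability. On that event its quadratic variation $\int a(\partial_vF)^2ds$ vanishes, so $\partial_vF(\bar X_s)$ vanishes as well. Repeating the argument, all $v$-derivatives of $F$ vanish at $y_0$. But the expression (3.1) for $F$ is analytic in $v$. It is positive for large $v$, where $\phi$ is strictly convex. This is a contradiction.

It remains to find the sign of $J$ at $w=0$, where $F=0$. There $Q^2/\kappa^2$ equals $(2\phi(\mu)-\phi(|x|))^2$ on the first and last quarters of the period, and $\phi(|x|)^2$ on the other two. Also $\bar B=-4\kappa\phi(\mu)$. Hence
$$\frac J{a\kappa^2}=\int_0^1\big(\phi(\mu r)-\phi(\mu)\big)^2dr-\frac13\phi(\mu)^2.$$

On $[0,1/\sqrt2]$ the function $\phi$ is increasing and strictly concave. For $\mu\le1/\sqrt2$ and $0<r<1$, the integrand is therefore less than $(1-r)^2\phi(\mu)^2$. Thus $J<0$.

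For $\mu\ge3$ we have $\phi(\mu)\le\mu^{-2}\le\frac19$, while $\phi>\frac13$ on $[\frac12,1]$. The integral is then at least $2/(81\mu)$, and the subtracted term is at most $1/(81\mu)$. Thus $J>0$.

Parts 3 and 4 of Corollary 3 finish the proof. ∎

## 4. Comparison with the Fokker–Planck expansion

The density of (1.1) satisfies $\partial_tp=\epsilon\mathcal L_t^*p$, where $\mathcal L_t=b\cdot\partial_y+\frac12a:\partial_v^2$. Let $U\varphi(y)$ be the expectation of $\varphi$ after one period started at $y$. Iterating Dynkin's formula gives the first term of the standard Magnus expansion:
$$U\varphi-e^{\epsilon\bar{\mathcal L}}\varphi=\epsilon^2\mathcal K\varphi+O(\epsilon^3\|\varphi\|_{C^6}),\qquad\mathcal K=\frac12\iint_{0<t'<t<1}[\mathcal L_{t'},\mathcal L_t]\,dt'\,dt.$$
The operator $U$ is a contraction in the supremum norm, and $e^{s\bar{\mathcal L}}$ is bounded on $C^6_b$ for $s\le T$. Telescoping over $k\le T/\epsilon$ periods recovers the classical estimate
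$$\mathbb E\varphi(y(k))-\mathbb E\varphi(\bar X_{\epsilon k})=O(\epsilon).$$

On the path integral side, $z^v$ has covariance $\bar a$ under $\gamma_{\mathsf C}$, and $u$ advances by $\eta^2\bar b^u+O_*(\eta^3)$. The leading slow Lagrangian is therefore $\frac12(\dot v-\bar b^v)\cdot\bar a^{-1}(\dot v-\bar b^v)$, with the constraint $\dot u=\bar b^u$. It corresponds to the same operator $\bar{\mathcal L}$. So the agreement of leading-order equations observed in [1] holds throughout our class.

Agreement of the path measures depends on the next order. Expand the commutator by the Leibniz rule. The fourth derivatives cancel, and the third derivatives in $\mathcal K$ are exactly $\theta(y,\partial_v)$. The coefficient of $\partial_u\partial_v$ in $\mathcal K$ is
$$\frac12\iint_{0<t'<t<1}\big(B(t)a(t')-B(t')a(t)\big)\,dt'\,dt=\int_0^1Qa\,dt=F.$$
For $d'=0$ and connected $\mathcal O$, Corollary 3 can thus be restated as follows.

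*The product of the one-period propagators agrees asymptotically in total variation with the path integral of a slow model if and only if $\mathcal K$ has no third derivatives on $\mathcal O$.*

The higher derivatives noticed formally in [5] change smooth one-time expectations by $O(\epsilon)$, but change the path measure at order one. For $d'>0$, the mixed derivative in $\mathcal K$ is responsible for the scale $\epsilon^{-1/3}$, and (2.14) restores it. If the coefficients are symmetric under $t\mapsto1-t$, then $\mathcal K=0$, so $\theta$ and $F$ both vanish.

As an example with $d=1$ and $d'=0$, take $b=0$. Let $a=1-\frac12\sin y$ in the first half of each period and $a=1+\frac12\sin y$ in the second. Then $\bar X$ is a Brownian motion and $\theta=\frac1{16}p^3\cos y$. For $m=1$, $\mathcal O=\mathbb R$ and every slow model,
$$\lim_{\epsilon\to0}\Delta=\mathbb E\operatorname{erf}\left(\frac1{32}\Big(3\int_0^T\cos^2\bar X_s\,ds\Big)^{1/2}\right)>0.$$

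## 5. Conclusion

Averaging the path integral over blocks of periods gives a probability measure on slow paths that is accurate to any order, even for blocks of one period. Converting it into a slow stochastic differential equation loses information. The loss is governed by $\theta$, $F$ and $J$, and Theorem 2 gives its size. For dispersion-managed solitons, the known slow system is valid in total variation exactly when the samples are much more than $\epsilon^{-1/3}$ periods apart. One extra noise term lowers this to $\epsilon^{-1/5}$, which is optimal for weak maps. For strong maps, a second term allows a spacing that grows arbitrarily slowly.

The results assume smoothness in the state and noise that reaches every variable either directly or through one drift coupling. The lower bounds concern slow models of the form (2.3), in the original variables. We have not treated longer chains of couplings, or paths that cross a set where $\bar B$ loses rank.

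## Appendix A. Expansion of the block propagator

We prove the first assertion of Lemma 1 by a method in the spirit of [11, 12]. We include the proof because the estimate must be uniform in $m$, with no regularity in time.

Write (2.4) or (2.5) as $dZ=\mathsf b\,dr+\mathsf s\,dW$. Taylor's formula with integral remainder gives the following properties, uniformly in $y$, $m$ and $r$.

- The coefficients are smooth in $(z,\eta)\in\mathbb R^n\times[0,1]$. They and all their derivatives are $O_*(1)$.
- Their derivatives of positive order in $z$ alone are bounded.
- Their $\eta$-derivatives at $\eta=0$ are polynomials in $z$.

In particular, $Z$ has uniformly bounded moments of every order.

**Smooth test functions.** Expand the generator as $\mathcal A^\eta(r)\sim\sum_i\eta^i\mathcal A_i(r)$. In $\mathcal A_i$, second derivatives have coefficients of degree at most $i$, and first derivatives have coefficients of degree at most $i+1$. For (2.4), with coefficients evaluated at $(y,mr)$,
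$$\mathcal A_0=\tfrac12a:\partial_{z^v}^2+Bz^v\cdot\partial_{z^u},$$
$$\mathcal A_1=\tfrac12(z^v\cdot\partial_va):\partial_{z^v}^2+\big(\omega_r\cdot\partial_yb^u+\tfrac12(z^v\cdot\partial_v)^2b^u\big)\cdot\partial_{z^u}.$$

The propagator of $\mathcal A_0$ from time $r$ to time $1$ is $\mathcal U_r\varphi(z)=\mathbb E\varphi(\mathsf M_rz+\mathcal G_r)$. Here $\mathcal G_r$ is a centered Gaussian with covariance $\mathsf V_r$, and
$$\mathsf M_r=\begin{pmatrix}\mathrm{Id}&0\\\int_r^1B(y,mr')dr'&\mathrm{Id}\end{pmatrix},\qquad\mathsf V_r=\int_r^1\mathsf M_{r'}\,\mathsf s\mathsf s^T\big|_{\eta=0}\,\mathsf M_{r'}^T\,dr'.$$
For (2.5), replace $B$ by $\bar B$. Gaussian integration by parts gives
$$\partial\,\mathcal U_r=\mathcal U_r\,\mathsf M_r^T\partial,\qquad z\,\mathcal U_r=\mathcal U_r\,\mathsf M_r^{-1}(z-\mathsf V_r\partial).\tag{A.1}$$
Hence $\mathcal A_i\mathcal U_r=\mathcal U_r\hat{\mathcal A}_i$, where $\hat{\mathcal A}_i$ is obtained from $\mathcal A_i$ by the substitutions in (A.1). It has polynomial coefficients and order at most $i+2$. Define
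$$\mathcal D_0=1,\qquad\mathcal D_j(r)=\sum_{i=1}^j\int_r^1\hat{\mathcal A}_i(r')\mathcal D_{j-i}(r')\,dr',\qquad q_j=\gamma_{\mathsf C}^{-1}\,\mathcal D_j(0)^*\gamma_{\mathsf C}.\tag{A.2}$$
The operator $\mathcal D_j$ has order at most $3j$. Since $\mathsf C^{-1}$ is bounded, $q_j$ is a polynomial with bounded coefficients.

Let $\Psi(r,\cdot)=\sum_{j\le N}\eta^j\mathcal U_r\mathcal D_j(r)\varphi$. This function is Lipschitz in $r$, smooth in $z$, and equal to $\varphi$ at $r=1$. By (A.2), all terms through order $\eta^N$ cancel in $(\partial_r+\mathcal A^\eta)\Psi$. The rest is $O_*(\eta^{N+1}\|\varphi\|_{C^{3N+2}})$. Itô's formula gives
$$\Big|\mathbb E\varphi(Z_1)-\int\varphi\,p_N\Big|\lesssim\eta^{N+1}\|\varphi\|_{C^{3N+2}},\qquad p_N=\gamma_{\mathsf C}\sum_{j\le N}\eta^jq_j.\tag{A.3}$$

**High frequencies.** Consider an equation with coefficients measurable in time, bounded at the origin, and with bounded space derivatives of every positive order. Its solution has finite Malliavin–Sobolev norms of every order, controlled by those bounds. Its derivative $D_rZ$ solves the linearized equation, starting from $\mathsf s(Z_r,r)$ at time $r$ [15, Theorems 2.2.1 and 2.2.2 and their proofs].

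The quantities $\mathsf s$, $\partial_z\mathsf b$ and $\partial_z\mathsf s$ differ from their values at $\eta=0$ by $O_*(\eta)$. The Burkholder–Davis–Gundy and Gronwall inequalities give $D_rZ_1=\mathsf M_r\mathsf s|_{\eta=0}+O(\eta)$ in every $L^p$, uniformly in $r$. So the Malliavin matrix $\Gamma$ of $Z_1$ equals $\mathsf C+O(\eta)$ in every $L^p$.

Let $\chi\in[0,1]$ be a fixed smooth function of $\Gamma-\mathsf C$ that equals one near zero and has small enough support that $\Gamma\ge\mathsf C/2$ there. Then $\mathbb E(1-\chi)=O(\eta^p)$ for every $p$. With $D^*$ the adjoint of the Malliavin derivative,
$$\mathbb E[\chi\,\partial_i\varphi(Z_1)]=\mathbb E\Big[\varphi(Z_1)\,D^*\Big(\chi\sum_j(\Gamma^{-1})_{ij}DZ_1^j\Big)\Big].$$
The new weight has bounded Sobolev norms and again vanishes unless $\Gamma\ge\mathsf C/2$. Iterating gives
$$\big|\mathbb E[\chi e^{i\xi\cdot Z_1}]\big|\lesssim(1+|\xi|)^{-k}\quad\text{for every }k.\tag{A.4}$$

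**Total variation.** By (A.4), the law of $Z_1$ weighted by $\chi$ has a density $p_\chi$. For $|\xi|\le\eta^{-1/4}$, estimate (A.3) shows that the Fourier transforms of $p_\chi$ and $p_N$ differ by $O(\eta^{N/4})$. Outside this ball, both transforms have $L^1$ norm $O(\eta^p)$ for every $p$. Fourier inversion gives
$$\sup|p_\chi-p_N|\lesssim\eta^{(N-n)/4}.$$
Integrate this over $|z|\le\eta^{-1/4}$ and use the moment bounds outside. We obtain
$$\|\mathrm{Law}(Z_1)-p_N\|_1\lesssim\eta^{(N-2n)/4}.$$
Apply this with $4(N+1)+2n$ in place of $N$. The terms with $j>N$ have $L^1$ norm $O(\eta^{N+1})$, so discarding them gives the stated expansion. ∎

## Appendix B. Averaging of the expansion coefficients

We prove the remaining assertions of Lemma 1. For bounded 1-periodic $f$ and Lipschitz $g$ on $[0,1]$, integration by parts gives
$$\Big|\int_{r_1}^{r_2}\big(f(mr)-\bar f\,\big)g(r)\,dr\Big|\lesssim\frac{\|f\|_\infty(\|g\|_\infty+\operatorname{Lip}g)}m.\tag{B.1}$$
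The functions $\omega_r$, $\mathsf M_r^{\pm1}$ and $\mathsf V_r$ are uniformly Lipschitz in $r$. By (B.1), they lie within $O(1/m)$ of their counterparts for the averaged equation.

The generator is linear in $(a,b)$. So each coefficient of $\hat{\mathcal A}_i(r)$ is a finite sum of terms $f(mr)g(r)$. Here $f$ is a Taylor coefficient of $a$ or $b$ at $y$, and $g$ is a polynomial in $\omega_r$, $\mathsf M_r^{\pm1}$ and $\mathsf V_r$. For the averaged equation, the same formula holds with $\bar f$ and the counterparts of these three functions.

Induction in (A.2), using (B.1), shows that the coefficients of $\mathcal D_j(r)$ are uniformly Lipschitz and within $O(1/m)$ of the averaged ones. By (2.6), the same closeness holds for $\mathsf C^{-1}$, and hence for $q_j$. For a general slow model, (2.5) shows directly that each $\mathcal A_i$ differs from the averaged one by $O(1/m)$. Thus $q_j-q_j'=O_*(1/m)$.

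Finally let $d'=0$. Then $\mathsf M_r=\mathrm{Id}$ and
$$\hat{\mathcal A}_1(r)=(z-\mathsf V_r\partial)\cdot\partial_yH_{mr}(y,\partial),\qquad\bar a-\mathsf V_r=\int_0^ra(y,mr')\,dr'.$$
Under integration against $\gamma_{\bar a}$, the factor $z$ may be replaced by $\bar a\partial$. Therefore $q_1\gamma_{\bar a}=\vartheta(-\partial)\gamma_{\bar a}$, where
$$\vartheta(p)=\iint_{0<r'<r<1}\partial_pH_{mr'}\cdot\partial_yH_{mr}\,dr'\,dr.$$

The part of the integrand that is symmetric in $(r,r')$ contributes $\frac12\partial_p\bar H\cdot\partial_y\bar H$. This is the value of $\vartheta$ for every slow model, because the corrections in (2.5) begin at order $\eta^2$ when $d'=0$. The antisymmetric part integrates to zero when $mr$ and $mr'$ range over two different periods. Each of the $m$ remaining triangles contributes $\theta/m^2$. The difference of the two cubic forms is therefore $\theta/m$. ∎
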